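\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumerate}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bS}{\mathsf{S}}
\newcommand{\bT}{\mathsf{T}}

\theoremstyle{plain}
\newtheorem{introThm}{Theorem}
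\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{subsec}[theorem]{}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title[Fiber products with an arbitrary base]
{Cohomology of Fiber Products with an Arbitrary Local Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S\to W\leftarrow T$ be surjections of local rings with residue field $k$,
and let $R=S\times_WT$. For $W=k$, Moore proved that $\Ext_R(k,k)$ is the
coproduct of $\Ext_S(k,k)$ and $\Ext_T(k,k)$, and that $\Ext_R(M,k)$ is induced
from $\Ext_S(M,k)$ for every $S$-module $M$. We determine exactly when, and in
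which range of degrees, this description holds for arbitrary $W$, with the
coproduct amalgamated over $\Ext_W(k,k)$. The criterion involves only the Ext
algebras of $S$, $T$ and $W$ and the maps between them. It is satisfied whenever
both surjections are large, and in particular whenever $W$ is regular.
Applications are given to fiber products of modules and to the depth of
cohomology modules.
\end{abstract}

\maketitle

\section*{Introduction}

When a singularity is obtained by gluing two others along a closed subscheme,
one would like to read its cohomology off that of the pieces. The algebraic
setting is a pair of surjective homomorphisms $\pi_S\colon S\to W$ and
$\pi_T\colon T\to W$ of commutative noetherian local rings with residue field
$k$, together with their fiber product $R=S\times_WT$. The rings need not
contain a field. Modules over local rings are taken to be finitely generated.

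Write $\cR$, $\cS$, $\cT$, $\cW$ for the Yoneda algebras $\Ext_R(k,k)$, \dots,
$\Ext_W(k,k)$, and $\cP=\cS\sqcup_\cW\cT$ for the pushout of graded
$k$-algebras. Restriction of scalars gives canonical homomorphisms
\[
\phi\colon\cP\to\cR
\qquad\text{and}\qquad
\theta_M\colon\cR\otimes_\cS\Ext_S(M,k)\to\Ext_R(M,k),
\]
where $M$ is an $S$-module. The main theorem of Moore \cite{Mo} says that these
maps are bijective when $W=k$; the version for connected graded algebras is due
to Polishchuk and Positselski \cite{PP}. For other $W$ either assertion can
fail. Our main result identifies all the fiber products of local rings for which
the conclusion of Moore's theorem holds. In its statement $\cP(t)$ is the
Hilbert series of $\cP$, and $P^A_M(t)=\sum_i\dim_k\Ext^i_A(M,k)\,t^i$.

\begin{introThm}\label{introMain}
The following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item The map $\phi$ is bijective, and $\theta_M$ is bijective for every
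$S$-module $M$.
\item The maps $\phi$ and $\theta_S$ are surjective.
\item The canonical map $\cS\to\cP$ is injective, and
\[
\frac1{\cP(t)}=\frac1{P^S_k(t)}+\frac1{P^T_k(t)}-\frac1{P^W_k(t)}.
\]
\end{enumerate}
When they hold, $\cW\to\cT$ is injective and every $S$-module $M$ satisfies
\[
P^R_M=\frac{P^S_M\,P^T_k\,P^W_k}{P^S_kP^W_k+P^T_kP^W_k-P^S_kP^T_k}.
\]
\end{introThm}

Condition (iii) makes no reference to $R$: it depends only on the diagram
$\cS\leftarrow\cW\to\cT$. We prove the equivalence one degree at a time, so for
\emph{every} fiber product this diagram determines the degree in which (i) first
fails; see Theorem \ref{main}. We do not characterize the bijectivity of $\phi$
alone, which is weaker than (i). The form of the theorem is modeled on the
theory of inert cell attachments of Anick \cite{An} and of Halperin and Lemaire
\cite{HL}, where surjectivity in loop space homology is likewise equivalent to
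an equality of Hilbert series.

Following Levin \cite{Lv}, a surjection of local rings is called \emph{large} if
it induces an injection of Yoneda algebras. This notion gives the symmetric form
of the result.

\begin{introThm}\label{introLarge}
The homomorphisms $\pi_S$ and $\pi_T$ are both large if and only if the
canonical maps
\begin{gather*}
\cS\sqcup_\cW\cT\to\cR,\\
\cR\otimes_\cS\Ext_S(M,k)\to\Ext_R(M,k),\qquad
\cR\otimes_\cT\Ext_T(N,k)\to\Ext_R(N,k)
\end{gather*}
are bijective for all $S$-modules $M$ and all $T$-modules $N$. In that case the
projections $R\to S$ and $R\to T$ are large. These conditions hold for all $S$
and $T$ if $W$ is regular.
\end{introThm}

For $W=k$ the formula for $P^R_M$ is that of Kostrikin and Shafarevich \cite{KS}
and of Dress and Kr\"amer \cite{DK}. Formulas of this kind in the presence of
algebra retracts go back to Herzog \cite{He}. Ananthnarayan, Avramov and Moore
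\cite{AAM} study ring-theoretic properties of fiber products over a general
base, and their cohomology over $k$. The closest result over a general base
known to us is due to Freitas and Lima \cite[Section 3]{FL}, who compute $P^R_M$
under the assumption that both projections from $R$ are large.
Theorem \ref{introLarge} derives that assumption from a property of the given
maps, and also yields the multiplicative structure. The assumption of \cite{FL}
neither implies nor follows from the conditions of Theorem \ref{introMain}; see
Examples \ref{exOneSided} and \ref{exFail}. The passage from injective maps to
amalgams in Theorem \ref{introLarge} has well-known counterparts for groups and
for loop space homology; cf.\ \cite{Lm}.

In \cite{Mo} the cohomology is computed from an explicit minimal resolution. We
use instead a change of rings theorem, proved in Section \ref{secChange}: for
any surjection of local rings, a map $\theta_M$ that is surjective is bijective,
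and this happens precisely when one Tor module over the Yoneda algebra vanishes.
Section \ref{secYoneda} applies it to the kernel of $\pi_T$. That section also
extends Moore's exact sequence for fiber products of modules.

The last section concerns depth. The case $W=k$ of the next result is in
\cite{Mo}.

\begin{introThm}\label{introDepth}
Assume that $W$ is regular and that neither $\pi_S$ nor $\pi_T$ is bijective.
Every non-zero $R$-module $L$ satisfies $\depth_\cR\Ext_R(L,k)\le1$, and
equality holds if $L$ is an $S$-module or a $T$-module.
\end{introThm}

\section{Hilbert series and amalgamated coproducts}\label{secGraded}

This section collects the facts on graded algebras that are needed later.

\begin{subsec}
Graded $k$-vector spaces $X=\bigoplus_iX^i$ are assumed to be bounded below and
degreewise finite. We set $X(t)=\sum_i\dim_kX^i\,t^i$ and
$X^+=\bigoplus_{i>0}X^i$. A degree-preserving linear map is an
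\emph{$n$-isomorphism} if it is bijective in degrees less than $n$ and injective
in degree $n$. Graded algebras are connected, and modules are left modules
unless otherwise stated.
\end{subsec}

\begin{subsec}\label{pbw}
Graded Lie algebras are positively graded and have a squaring operation in odd
degrees, as in \cite[\S10.1]{Av2}, so that the Poincar\'e--Birkhoff--Witt
theorem holds in all characteristics. We call $f\colon\cA\to\cB$ an
\emph{enveloping homomorphism} if it is the map $U(\lambda)$ of universal
enveloping algebras induced by a homomorphism $\lambda$ of graded Lie algebras.
Set $\cK=U(\Ker\lambda)$. The theorem just mentioned shows that $\cA$ is a free
$\cK$-module, that $f(\cA)=U(\Img\lambda)\cong k\otimes_\cK\cA$, and that $\cB$
is free over $f(\cA)$, on either side, with a homogeneous basis containing $1$.
Thus for every graded $\cA$-module $X$ there are isomorphisms of graded vector
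spaces
\begin{equation}\label{torK}
\Tor^\cA_p(\cB,X)\cong(\cB\otimes_\cA k)\otimes_k\Tor_p^\cA(f(\cA),X)
\cong(\cB\otimes_\cA k)\otimes_k\Tor^\cK_p(k,X).
\end{equation}
We set
\[
\delta_f(X)=\inf\{q\mid\Tor_1^\cA(\cB,X)^q\ne0\}\in\mathbb Z\cup\{\infty\}.
\]
By \eqref{torK}, this is also the least degree in which $\Tor_1^\cK(k,X)$ is not
zero.
\end{subsec}

\begin{lemma}\label{delta}
Let $f\colon\cA\to\cB$ be an enveloping homomorphism, $X$ a graded $\cA$-module,
and $n$ an integer.
\begin{enumerate}[\rm(a)]
\item $\Tor_p^\cA(\cB,X)^q=0$ when $p\ge1$ and $q<\delta_f(X)+p-1$.
\item The series $(\cB\otimes_\cA X)(t)-\cB(t)X(t)/\cA(t)$ is zero if
$\delta_f(X)=\infty$. Otherwise its lowest term has degree $\delta_f(X)$ and a
positive coefficient.
\item $\delta_f(k)>n$ if and only if $f$ is injective in degrees $\le n$. If
$X^i=0$ for $i<0$, then $\delta_f(X)\ge\delta_f(k)$.
\item If $g\colon\cB\to\cC$ is an enveloping homomorphism that is injective in
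degrees $<n$, and $X=X^+$, then $\delta_f(X)>n$ if and only if
$\delta_{gf}(X)>n$.
\item If $Y\to X$ is an $n$-isomorphism of $\cA$-modules, then so is
$\cB\otimes_\cA Y\to\cB\otimes_\cA X$, and $\delta_f(Y)>n$ if and only if
$\delta_f(X)>n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In a minimal $\cK$-free resolution of $X$ the least degree of a generator
increases at each step. Now use \eqref{torK}.

(b) Euler characteristics, computed from a minimal $\cA$-free resolution of $X$,
give $\sum_p(-1)^p\Tor^\cA_p(\cB,X)(t)=\cB(t)X(t)/\cA(t)$. Apply (a).

(c) The spaces $\Tor_1^\cK(k,k)=\cK^+/(\cK^+)^2$, $\cK^+$, and
$\Ker f=\cK^+\cA$ start in the same degree. The second assertion holds because
$\Tor_1^\cK(k,X)$ is the homology of
\begin{equation}\label{bar}
\cK^+\otimes_k\cK^+\otimes_kX\to\cK^+\otimes_kX\to X.
\end{equation}

(d) The subalgebras $\cK$ attached to $f$ and to $gf$ agree in degrees $<n$. As
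$X=X^+$, the corresponding complexes \eqref{bar} agree in degrees $\le n$.

(e) In degrees $\le n$ the map $Y\to X$ induces bijections on the first two
terms of \eqref{bar} and an injection on the third, hence a bijection on
homology. Next, $\cB\otimes_\cA X$ is the cokernel of
$\cB\otimes_k\cA^+\otimes_kX\to\cB\otimes_kX$. The induced map on the source is
bijective in degrees $\le n$, and that on the target is an $n$-isomorphism.
Therefore the map on cokernels is an $n$-isomorphism.
\end{proof}

\begin{subsec}\label{pushout}
For the rest of this section, $\cS\leftarrow\cW\to\cT$ is any diagram of
enveloping homomorphisms. Its pushout $\cP$ is the quotient of the free product
of $\cS$ and $\cT$ that identifies the two images of each element of $\cW$. In
particular, $\cP$ is degreewise finite and is also the pushout of the underlying
ungraded algebras. Since $U$ is a left adjoint, $\cP$ is the enveloping algebra
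of the pushout of Lie algebras. Thus $\iota_S\colon\cS\to\cP$ and
$\iota_T\colon\cT\to\cP$ are enveloping homomorphisms. Set
\[
\cX=(\cT\otimes_\cW k)^+=\cT^+/\cT\cW^+,\qquad
\Delta(t)=\frac1{\cS(t)}+\frac1{\cT(t)}-\frac1{\cW(t)}-\frac1{\cP(t)}.
\]
\end{subsec}

The next lemma is a form of the Mayer--Vietoris presentation of a pushout of
rings; cf.\ \cite{Di}.

\begin{lemma}\label{excision}
Multiplication induces an isomorphism $\cP\otimes_\cT\cX\to\cP^+/\cP\cS^+$.
\end{lemma}

\begin{proof}
Let $Z$ be any $\cP$-module, and let $\cA$ be one of $\cW,\cS,\cT,\cP$, with
augmentation $\varepsilon$. The $\cA$-linear maps $\cA^+\to Z$ correspond to the
derivations $d\colon\cA\to Z$, that is, the linear maps with
$d(ab)=a\,d(b)+d(a)\varepsilon(b)$. These correspond in turn to the algebra
homomorphisms
$\cA\to\left(\begin{smallmatrix}\cP&Z\\0&k\end{smallmatrix}\right)$ whose
diagonal entries are the canonical maps. By the universal property of $\cP$,
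restriction is therefore a bijection from the derivations of $\cP$ that vanish
on $\cS$ to the derivations of $\cT$ that vanish on $\cW$. This says that
$\Hom_\cP(\cP^+/\cP\cS^+,Z)\to\Hom_\cT(\cX,Z)$ is bijective for every $Z$.
\end{proof}

\begin{proposition}\label{numerical}
Assume that $\iota_S$ is injective in degrees $\le n$. Then
$\Delta(t)\equiv0\pmod{t^{n+1}}$ if and only if $\cW\to\cT$ is injective in
degrees $\le n$ and $\delta_{\iota_T}(\cX)>n$.
\end{proposition}

\begin{proof}
Consider the power series
\[
u=1+\cX(t)-\frac{\cT(t)}{\cW(t)}\qquad\text{and}\qquad
v=(\cP\otimes_\cT\cX)(t)-\frac{\cP(t)\cX(t)}{\cT(t)}.
\]
Lemmas \ref{excision} and \ref{delta}(b),(c) give
\[
(\cP\otimes_\cT\cX)(t)=(\cP\otimes_\cS k)(t)-1\equiv\cP(t)/\cS(t)-1
\pmod{t^{n+1}},
\]
whence $\Delta(t)\equiv u/\cT(t)+v/\cP(t)$. By Lemma \ref{delta}(b), each
summand is zero or has a positive lowest coefficient. So $\Delta(t)\equiv0$ if
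and only if $u\equiv0\equiv v$. By Lemma \ref{delta}(b),(c), these congruences
are the two stated conditions.
\end{proof}

The following normal form is classical; see \cite{Co} and \cite{Lm}. A short
proof is included.

\begin{subsec}\label{words}
Assume that $\cW\to\cS$ and $\cW\to\cT$ are injective. Choose homogeneous bases
$\{1\}\sqcup\bS$ of $\cS$ and $\{1\}\sqcup\bT$ of $\cT$ as right $\cW$-modules.
A \emph{word} is a finite, possibly empty, sequence of letters taken alternately
from $\bS$ and $\bT$; its product in $\cP$ is denoted by the same symbol. Let
$\cP_\ell$ be the sum of the subspaces $w\cW$ over the words $w$ of length at
most $\ell$. If $w$ does not end in $\bS$, then
$w\cS=w\cW+\sum_{b\in\bS}wb\cW$. If $w=w'b$ with $b\in\bS$, then
$w\cS\subseteq w'\cS$. The same holds for $\cT$, so
\begin{equation}\label{length}
\cP_\ell\,\cS+\cP_\ell\,\cT\subseteq\cP_{\ell+1}.
\end{equation}
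\end{subsec}

\begin{proposition}\label{amalgam}
In the situation of \emph{\ref{words}}, the maps $\iota_S$ and $\iota_T$ are
injective and $\Delta(t)=0$. The words form a basis of $\cP$ as a right
$\cW$-module, and those that do not end in $\bS$ form a basis of $\cP$ as a
right $\cS$-module.
\end{proposition}

\begin{proof}
Set $\cA_i=\cS$ for even $i$ and $\cA_i=\cT$ for odd $i$. Starting with
$Z_{-1}=0$ and $Z_0=\cS$, we construct $\cA_i$-modules $Z_i$ and $\cW$-linear
inclusions $Z_{i}\subseteq Z_{i+1}$, such that $Z_{i-1}\subseteq Z_{i+1}$ is
$\cA_{i+1}$-linear. Let $Z_{i+1}$ be the pushout of the $\cA_{i+1}$-modules
\[
\cA_{i+1}\otimes_\cW Z_i\longleftarrow\cA_{i+1}\otimes_\cW Z_{i-1}
\longrightarrow Z_{i-1}.
\]
The left arrow is injective by \ref{pbw}, so $Z_{i-1}$ embeds in $Z_{i+1}$ with
quotient $\cA_{i+1}\otimes_\cW(Z_i/Z_{i-1})$. The map $Z_i\to Z_{i+1}$ given by
$z\mapsto1\otimes z$ extends this embedding. It is injective modulo $Z_{i-1}$,
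because $1$ is part of a basis of $\cA_{i+1}$ over $\cW$, and so it is
injective. On $\bigcup_iZ_i$ we now have actions of $\cS$ and $\cT$ that agree
on $\cW$. This is a $\cP$-module containing the $\cS$-module $\cS$, so $\iota_S$
is injective. By symmetry, so is $\iota_T$. Lemma \ref{delta}(c) gives
$\delta_{\iota_T}(\cX)=\infty$, and Proposition \ref{numerical} gives
$\Delta(t)=0$.

By \eqref{length} the words generate the right $\cW$-module $\cP$. With
$x=\cS(t)/\cW(t)-1$ and $y=\cT(t)/\cW(t)-1$, their generating function is
\[
\frac{(1+x)(1+y)}{1-xy}=\Bigl(\frac1{1+x}+\frac1{1+y}-1\Bigr)^{-1}
=\frac{\cP(t)}{\cW(t)}.
\]
Thus they form a basis. For the last assertion, group each word $w$ that does
not end in $\bS$ with the words $wb$ for $b\in\bS$.
\end{proof}

\section{Cohomology modules under change of rings}\label{secChange}

In this section $\psi\colon Q\to A$ is a surjective homomorphism of local rings
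with residue field $k$, and $\m$ is the maximal ideal of $Q$.

\begin{subsec}\label{homotopyLie}
Set $\cA=\Ext_A(k,k)$ and $\cQ=\Ext_Q(k,k)$. We use the following theorem of
Milnor and Moore, Andr\'e, and Sj\"odin; see \cite{Av1} and \cite[\S10.2]{Av2}.
There is a graded Lie algebra $\pi^*(A)$, depending contravariantly on $A$, and
a natural isomorphism $U\pi^*(A)\cong\cA$. In particular,
$\psi^*\colon\cA\to\cQ$ is an enveloping homomorphism. The space $\pi^1(A)$ is
the dual of the cotangent space of $A$, so $\psi^*$ is injective in degree one.
If $A$ is regular, then $\pi^*(A)=\pi^1(A)$ and $\cA$ is the exterior algebra on
this space; it follows that $\psi$ is then large.
\end{subsec}

\begin{subsec}
Let $\D(A)$ be the derived category of complexes of $A$-modules whose homology
is bounded below and finitely generated in each degree. For $M$ in $\D(A)$ set
\[
\E_A(M)=\Ext_A(M,k)=\bigoplus_i\Hom_{\D(A)}(M,\Sigma^ik).
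\]
This is a graded $\cA$-module under composition. It equals $\Hom_A(F,k)$ when
$F$ is a minimal free resolution of $M$. Restriction of scalars induces a
$\cQ$-linear map
\[
\theta_M\colon\cQ\otimes_\cA\E_A(M)\to\E_Q(M),
\]
which is natural in $M$. We abbreviate $\delta_{\psi^*}(\E_A(M))$ to
$\delta(M)$.
\end{subsec}

\begin{theorem}\label{change}
For $M$ in $\D(A)$ and an integer $n$ the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\Tor_1^\cA(\cQ,\E_A(M))$ vanishes in degrees $\le n$; that is,
$\delta(M)>n$.
\item $\theta_M$ is surjective in degrees $<n$.
\item $\theta_M$ is an $n$-isomorphism.
\end{enumerate}
\end{theorem}

The theorem is related to Lescot's work on inert modules \cite{Ls}. The next
corollary is a degreewise version of Levin's characterization of large
homomorphisms \cite[Theorem 1.1]{Lv}.

\begin{corollary}\label{levin}
The following conditions are equivalent.
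\begin{enumerate}[\rm(1)]
\item $\psi^*$ is injective in degrees $\le n$.
\item $\theta_A$ is surjective in degrees $<n$.
\item $\theta_M$ is an $n$-isomorphism for every $A$-module $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\E_A(A)=k$, this follows from Theorem \ref{change} and
Lemma \ref{delta}(c).
\end{proof}

The proof of the theorem uses a standard device, a resolution of Adams type.

\begin{construction}\label{tower}
Choose a minimal set of homogeneous generators $x_\lambda$ of the $\cA$-module
$\E_A(M)$, of degrees $d_\lambda$. There are finitely many in each degree, so
they define a morphism from $M$ to $U=\bigoplus_\lambda\Sigma^{d_\lambda}k$.
Complete it to an exact triangle
\[
\Sigma^{-1}M'\xrightarrow{\ g\ }M\to U\to M'
\]
in $\D(A)$. The $\cA$-module $\E_A(U)$ is free and $\theta_U$ is bijective. The
map $\E_A(U)\to\E_A(M)$ is surjective, so $\E_A(g)=0$ and the sequence
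\[
0\to\E_A(M')\to\E_A(U)\to\E_A(M)\to0
\]
is exact. In particular $\Tor_1^\cA(\cQ,\E_A(M'))\cong\Tor_2^\cA(\cQ,\E_A(M))$,
and Lemma \ref{delta}(a) gives
\begin{equation}\label{shift}
\delta(M')\ge\delta(M)+1.
\end{equation}
There is a commutative diagram with exact rows
\begin{equation}\label{ladder}
\begin{gathered}
\xymatrix@C=1.1pc{
&\cQ\otimes_\cA\E_A(M')\ar[r]^-{a}\ar[d]^{\theta_{M'}}
&\cQ\otimes_\cA\E_A(U)\ar[r]\ar[d]^{\theta_U}_{\cong}
&\cQ\otimes_\cA\E_A(M)\ar[r]\ar[d]^{\theta_M}&0\\
\E_Q(M)\ar[r]^-{\partial}&\E_Q(M')\ar[r]^-{b}&\E_Q(U)\ar[r]
&\E_Q(M)\ar[r]^-{\partial}&\E_Q(M')
}
\end{gathered}
\end{equation}
where $\partial$ is induced by $g$ and has degree one. It shows that
\[
\Ker\partial=\Img\theta_M,\qquad\text{and one has}\qquad
\Ker a\cong\Tor_1^\cA(\cQ,\E_A(M)).
\]
Iterating, set $M^{(0)}=M$ and $M^{(p+1)}=(M^{(p)})'$.
\end{construction}

\begin{lemma}\label{nilpotent}
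For each $j$ the map $\partial^p\colon\E^j_Q(M)\to\E_Q^{j+p}(M^{(p)})$ is zero
for $p\gg0$.
\end{lemma}

\begin{proof}
Let $F^{(p)}$ be a minimal $A$-free resolution of $\Sigma^{-p}M^{(p)}$, and set
$F=F^{(0)}$. As $\E_A(g)=0$, the morphisms $g$ are represented by chain maps
$F^{(p+1)}\to F^{(p)}$ with image in $\m F^{(p)}$. Their composite
$g_p\colon F^{(p)}\to F$ has image in $\m^pF$.

Let $G$ be a minimal $Q$-free resolution of $k$. The $Q$-module
$C=(F\otimes_QG)_j$ is finitely generated; let $Z\subseteq C$ be the submodule
of cycles. By the Artin--Rees lemma, $Z\cap\m^pC\subseteq\m Z$ for $p\gg0$.
Since $\m$ annihilates $\operatorname{H}_j(F\otimes_QG)=\Tor_j^Q(M,k)$, the
module $\m Z$ consists of boundaries. Thus $\Tor^Q_j(g_p,k)=0$. Up to sign,
$\partial^p$ is the $k$-dual of this map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{change}]
(1)$\implies$(2). By Lemma \ref{nilpotent} it suffices to prove the following,
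by induction on $p$ and for all $M$ and $n$ at once: if $\delta(M)>n>j$, and
$x\in\E^j_Q(M)$ satisfies $\partial^px=0$, then $x\in\Img\theta_M$. This is
clear for $p=0$. For $p>0$, \eqref{shift} allows us to apply the induction
hypothesis to $M'$, $n+1$ and $\partial x$. It gives $\partial x=\theta_{M'}(y)$
with $y$ of degree $j+1\le n$. From $\theta_Ua(y)=b\partial x=0$ we get
$y\in\Ker a$, and $\Ker a$ is zero in degrees $\le n$. Hence $\partial x=0$,
that is, $x\in\Img\theta_M$.

(1)$\implies$(3). It remains to prove injectivity in degrees $j\le n$. Let $z$
be an element of $\Ker\theta_M$ of degree $j$, and lift it to
$u\in\cQ\otimes_\cA\E_A(U)$. Then $\theta_U(u)$ lies in $\Img b$. By
\eqref{shift} and the implication just proved, $\theta_{M'}$ is surjective in
degree $j$. So $\theta_U(u)=b\theta_{M'}(y)=\theta_Ua(y)$ for some $y$. Thus
$u=a(y)$ and $z=0$.

(3)$\implies$(2) is clear.

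(2)$\implies$(1). Suppose that $d=\delta(M)\le n$. By \eqref{shift} one has
$\delta(M')>d$, so $\theta_{M'}$ is injective in degree $d$. As $\theta_M$ is
surjective in degree $d-1$, the map $\partial$ vanishes on $\E_Q^{d-1}(M)$, so
$b$ is injective in degree $d$. By \eqref{ladder}, $a$ is then injective in
degree $d$. This contradicts the definition of $d$.
\end{proof}

\section{The Yoneda algebra of a fiber product}\label{secYoneda}

We return to the fiber product $R=S\times_WT$, which is a local ring with
residue field $k$ by \cite[Lemma 1.2]{AAM}. There are commutative diagrams
\[
\xymatrix{R\ar[r]^{\tau}\ar[d]_{\sigma}&T\ar[d]^{\pi_T}\\S\ar[r]_{\pi_S}&W}
\qquad\qquad
\xymatrix{\cR&\cT\ar[l]_{\tau^*}\\
\cS\ar[u]^{\sigma^*}&\cW\ar[l]^{\pi_S^*}\ar[u]_{\pi_T^*}}
\]
of surjections and of enveloping homomorphisms, respectively. The notation of
\ref{pushout} applies, and $\phi\colon\cP\to\cR$ is the enveloping homomorphism
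with $\phi\iota_S=\sigma^*$ and $\phi\iota_T=\tau^*$. For an $S$-module $M$, the
map $\theta_M$ is the one attached to $\sigma$.

\begin{theorem}\label{main}
For each integer $n\ge1$ the following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item $\phi$ is an $n$-isomorphism, and so is $\theta_M$ for every $S$-module
$M$.
\item $\phi$ and $\theta_S$ are surjective in degrees $<n$.
\item $\iota_S$ is injective in degrees $\le n$, and
$\Delta(t)\equiv0\pmod{t^{n+1}}$.
\item $\pi_T^*$ is injective in degrees $\le n$, and $\delta_{\tau^*}(\cX)>n$.
\end{enumerate}
\end{theorem}

The proof compares two descriptions of the cohomology of one ideal, which is at
once the first syzygy of $S$ over $R$ and the first syzygy of $W$ over $T$. The
same observation underlies the computation of Poincar\'e series in \cite{FL}.

\begin{notation}\label{squareNotation}
The map $\tau$ identifies $\Ker\sigma$ with $J=\Ker\pi_T$, so there is a
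commutative diagram of $R$-modules with exact rows
\[
\xymatrix@R=1.3pc{
0\ar[r]&J\ar[r]\ar@{=}[d]&R\ar[r]^{\sigma}\ar[d]^{\tau}
&S\ar[r]\ar[d]^{\pi_S}&0\\
0\ar[r]&J\ar[r]&T\ar[r]^{\pi_T}&W\ar[r]&0.
}
\]
The rows define morphisms $S\to\Sigma J$ in $\D(R)$ and $W\to\Sigma J$ in
$\D(T)$, and the first is the composite of the second with $\pi_S$. They induce
isomorphisms
\[
\E_R(\Sigma J)\cong\E_R(S)^+\qquad\text{and}\qquad
\E_T(\Sigma J)\cong\E_T(W)^+
\]
of modules over $\cR$ and $\cT$, respectively. Through these isomorphisms, the
positive parts of $\theta_S\colon\cR\otimes_\cS k\to\E_R(S)$ and of
$\theta_W\colon\cT\otimes_\cW k\to\E_T(W)$ become maps
\[
\gamma\colon\cR^+/\cR\cS^+\to\E_R(\Sigma J)\qquad\text{and}\qquad
\beta\colon\cX\to\E_T(\Sigma J).
\]
Both $\theta_S$ and $\theta_W$ are bijective in degree zero. With $\alpha$
induced by multiplication and $\theta_{\Sigma J}$ attached to $\tau$, we obtain
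a square of $\cR$-linear maps
\begin{equation}\label{square}
\begin{gathered}
\xymatrix@C=3.5pc{
\cR\otimes_\cT\cX\ar[r]^-{\cR\otimes\beta}\ar[d]_{\alpha}
&\cR\otimes_\cT\E_T(\Sigma J)\ar[d]^{\theta_{\Sigma J}}\\
\cR^+/\cR\cS^+\ar[r]^-{\gamma}&\E_R(\Sigma J).
}
\end{gathered}
\end{equation}
It commutes. Indeed, let $\epsilon_W\colon W\to k$ and $\epsilon_S\colon S\to k$
be the canonical maps. For $\xi\in\cT^+$, the class $\beta(\bar\xi)$ corresponds
to $\xi\epsilon_W\in\E_T(W)$. Restricting it to $R$ and composing with $\pi_S$
gives $\tau^*(\xi)\epsilon_S\in\E_R(S)$, which corresponds to
$\gamma\alpha(1\otimes\bar\xi)$.
\end{notation}

\begin{lemma}\label{alpha}
Let $j\ge1$ be an integer.
\begin{enumerate}[\rm(a)]
\item If $\phi$ is surjective in degree $j$, then so is $\alpha$.
\item If $\phi$ is bijective in degrees $<j$ and $\sigma^*$ is injective in
degrees $\le j$, then $(\Ker\phi)^j\cong(\Ker\alpha)^j$ and
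$(\Coker\phi)^j\cong(\Coker\alpha)^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{excision} provides a commutative diagram with exact rows
\[
\xymatrix{
\cP\otimes_\cS\cS^+\ar[r]\ar[d]_{\phi\otimes\cS^+}&\cP^+\ar[r]\ar[d]_{\phi}
&\cP\otimes_\cT\cX\ar[r]\ar[d]^{\alpha\circ(\phi\otimes\cX)}&0\\
\cR\otimes_\cS\cS^+\ar[r]^-{c}&\cR^+\ar[r]&\cR^+/\cR\cS^+\ar[r]&0.
}
\]
The right square proves (a). In (b), the maps $\phi\otimes\cS^+$ and
$\phi\otimes\cX$ are bijective in degree $j$, because $\cS^+$ and $\cX$ are
concentrated in positive degrees. The kernel of $c$ is $\Tor_1^\cS(\cR,k)$,
which is zero in degree $j$ by Lemma \ref{delta}(c). The snake lemma now gives
(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\implies$(ii) is clear.

(ii)$\implies$(iv). By hypothesis and Lemma \ref{alpha}(a), $\gamma\alpha$ is
surjective in degrees $<n$. By \eqref{square}, so is $\theta_{\Sigma J}$.
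Theorem \ref{change} shows that $\theta_{\Sigma J}$ is an $n$-isomorphism and
that $\delta_{\tau^*}(\E_T(\Sigma J))>n$. Using \eqref{square} again, we see
that $\cR\otimes\beta$ is surjective in degrees $<n$. The modules $\Coker\beta$
and $\cR\otimes_\cT\Coker\beta$ start in the same degree, so $\beta$, and hence
$\theta_W$, is surjective in degrees $<n$. By Corollary \ref{levin}, $\pi_T^*$
is injective in degrees $\le n$ and $\beta$ is an $n$-isomorphism.
Lemma \ref{delta}(e) now yields $\delta_{\tau^*}(\cX)>n$.

(iv)$\implies$(i). By Corollary \ref{levin}, $\beta$ is an $n$-isomorphism. By
Lemma \ref{delta}(e), so is $\cR\otimes\beta$, and
$\delta_{\tau^*}(\E_T(\Sigma J))>n$. Theorem \ref{change} shows that
$\theta_{\Sigma J}$ is an $n$-isomorphism, hence so is $\gamma\alpha$. In
particular $\gamma$, and with it $\theta_S$, is surjective in degrees $<n$.
Corollary \ref{levin} shows that $\sigma^*$ is injective in degrees $\le n$ and
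that $\theta_M$ is an $n$-isomorphism for every $S$-module $M$.

Both $\gamma$ and $\gamma\alpha$ are now known to be $n$-isomorphisms, so
$\alpha$ is one as well. As $\phi$ is bijective in degree zero, successive
applications of Lemma \ref{alpha}(b) for $j=1,\dots,n$ show that $\phi$ is an
$n$-isomorphism.

(iv)$\implies$(iii). We have just seen that $\phi$ and $\sigma^*=\phi\iota_S$
are injective in degrees $\le n$. Thus $\iota_S$ is injective in these degrees,
and $\delta_{\iota_T}(\cX)>n$ by Lemma \ref{delta}(d).
Proposition \ref{numerical} gives the congruence.

(iii)$\implies$(iv). We use induction on $n$. The map $\phi$ is injective in
degrees $<n$. For $n=1$ this is clear. For $n>1$, condition (iii) holds for
$n-1$, hence so do (iv) and (i). By Proposition \ref{numerical}, $\pi_T^*$ is
injective in degrees $\le n$ and $\delta_{\iota_T}(\cX)>n$.
Lemma \ref{delta}(d) gives $\delta_{\tau^*}(\cX)>n$.
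\end{proof}

\begin{proof}[Proof of Theorem \ref{introMain}]
The equivalences and the injectivity of $\pi_T^*$ follow from
Theorem \ref{main}, applied for all $n$. When the conditions hold, $\cR\cong\cP$
is free over $\cS$ by \ref{pbw}. So $P^R_M=P^S_M\,\cP(t)/P^S_k$, and (iii) turns
this into the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introLarge}]
If $\pi_S$ and $\pi_T$ are large, then Proposition \ref{amalgam} shows that
condition (iii) of Theorem \ref{introMain} holds, and that it still holds with
$S$ and $T$ interchanged. This gives the three isomorphisms and the injectivity
of $\sigma^*$ and $\tau^*$. Conversely, if the three maps are always bijective,
then two applications of Theorem \ref{introMain} show that $\pi_T^*$ and
$\pi_S^*$ are injective. The assertion about regular $W$ follows from
\ref{homotopyLie}.
\end{proof}

By functoriality, a surjection that has a ring-theoretic section is large. The
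examples below use this remark, and the fact that a ring defined over $k$ by
quadratic monomials is Koszul \cite{Fr}, so that its Yoneda algebra is its
quadratic dual. The first one shows that Theorem \ref{introMain} reaches further
than Theorem \ref{introLarge}.

\begin{example}\label{exOneSided}
Let $R=k[\![x_1,\dots,x_4]\!]/(x_1x_3,x_2x_4)$. The ideals $(x_3,x_4)$ and
$(x_1x_2)$ meet in zero, so $R=S\times_WT$ with
\[
S=k[\![x_1,x_2]\!],\qquad T=R/(x_1x_2),\qquad W=S/(x_1x_2).
\]
The map $\sigma$ has a section, so $\theta_S$ is surjective by
Corollary \ref{levin}. The algebra $\cR$ is generated in degree one, where
$\tau^*$ is bijective, so $\phi$ is surjective. Thus the conditions of
Theorem \ref{introMain} hold. However, $\pi_S$ is not large, because $\cS$ is
finite-dimensional and $\cW$ is not. Since $\pi_T^*$ is injective and
$\tau^*\pi_T^*=\sigma^*\pi_S^*$, the projection $\tau$ is not large either.
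\end{example}

\begin{example}\label{exFail}
Let $S=k[\![x]\!]$ and $W=S/(x^2)$, so that $\cW=k[\xi]$ and
$\cS=k[\xi]/(\xi^2)$ with $\xi$ of degree one. As $S$ is regular, $\sigma$ is
large for every $T$. By Theorem \ref{main}, if the lowest term of $\Delta(t)$
has degree $d$, then $\phi$ first fails to be surjective in degree $d-1$.

For $T=S$ both projections are large. Here $\cP=\cS$ and
$\Delta(t)=t^2/(1+t)$. Accordingly, $R\cong k[\![x,y]\!]/(y^2-x^2y)$ has
embedding dimension two.

For $T=W[\![y]\!]$ with $\pi_T(y)=0$, the map $\pi_T$ is large. Here $\cP$ is an
exterior algebra on two generators and $\Delta(t)=t^3/(1+t)^2$. One has
$R\cong k[\![x,y]\!]/(x^2y)$, and $\phi$ misses the class of degree two defined
by the cubic relation.
\end{example}

We turn to fiber products of modules. The hypothesis on $\mu$ and $\nu$ in the
next theorem holds whenever $V$ is free over $W$ and both maps are surjective.
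For $W=k$ one thus recovers the exact sequence in \cite{Mo}.

\begin{theorem}\label{modules}
Assume that $\pi_S$ and $\pi_T$ are large. Let $M$, $N$, $V$ be modules over
$S$, $T$, $W$, respectively. Let $\mu\colon M\to V$ and $\nu\colon N\to V$ be
$R$-linear maps for which the induced maps $\mu^*\colon\E_W(V)\to\E_S(M)$ and
$\nu^*\colon\E_W(V)\to\E_T(N)$ are injective. There is then an exact sequence of
graded $\cR$-modules
\[
0\to\cR\otimes_\cW\E_W(V)\to
\bigl(\cR\otimes_\cS\E_S(M)\bigr)\oplus\bigl(\cR\otimes_\cT\E_T(N)\bigr)
\to\E_R(M\times_VN)\to0.
\]
In particular, $P^R_{M\times_VN}+P^R_V=P^R_M+P^R_N$.
\end{theorem}

\begin{proof}
As $\mu^*$ is injective in degree zero, $\mu$ is surjective by Nakayama's lemma.
So the sequence $0\to M\times_VN\to M\oplus N\to V\to0$ is exact. The maps from
$R$ to $S$, $T$ and $W$ are large by Theorem \ref{introLarge}. Hence
Corollary \ref{levin} identifies $\E_R(V)\to\E_R(M)\oplus\E_R(N)$ with the map
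$r\otimes v\mapsto(r\otimes\mu^*v,-r\otimes\nu^*v)$. In view of the long exact
sequence, it suffices to show that this map is injective.

Identify $\cR$ with $\cP$. By Proposition \ref{amalgam}, a non-zero element $z$
of $\cR\otimes_\cW\E_W(V)$ is a finite sum $\sum_ww\otimes v_w$ over words.
Choose $w$ of maximal length with $v_w\ne0$. By symmetry we may assume that $w$
does not end in $\bS$. The module $\cR\otimes_\cS\E_S(M)$ is the direct sum of
the spaces $w'\otimes\E_S(M)$ over the words $w'$ that do not end in $\bS$. The
component at $w$ of the image of $z$ is
\[
\mu^*(v_w)+\sum_{b\in\bS}b\,\mu^*(v_{wb})=\mu^*(v_w)\ne0.\qedhere
\]
\end{proof}

\section{Depth over the Yoneda algebra}\label{secDepth}

In this section $\pi_S$ and $\pi_T$ are assumed to be large, and $\cR$ is
identified with $\cP$.

\begin{definition}
The \emph{depth} of a graded module $X$ over a graded algebra $\cA$ is
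\[
\depth_\cA X=\inf\{i\mid\Ext^i_\cA(k,X)\ne0\},
\]
where $\Ext$ is the direct sum of its components of all internal degrees. We
write $\depth\cA$ for $\depth_\cA\cA$.
\end{definition}

\begin{subsec}
Theorem \ref{modules}, applied to $S\to W\leftarrow T$, gives an exact sequence
\[
0\to\cR\otimes_\cW k\to(\cR\otimes_\cS k)\oplus(\cR\otimes_\cT k)\to k\to0.
\]
As $\cR$ is free over each of the three subalgebras, it induces exact sequences
\begin{multline}\label{MV}
\Ext_\cW^{i-1}(k,\cR)\to\Ext^i_\cR(k,\cR)\to
\Ext^i_\cS(k,\cR)\oplus\Ext^i_\cT(k,\cR)\\
\to\Ext^i_\cW(k,\cR)\to\Ext^{i+1}_\cR(k,\cR)
\end{multline}
that preserve internal degrees.
\end{subsec}

\begin{proposition}
If $\depth\cW<\min\{\depth\cS,\depth\cT\}$, then $\depth\cR=\depth\cW+1$.
\end{proposition}

\begin{proof}
Over $\cA\in\{\cW,\cS,\cT\}$ the module $\cR$ is a direct sum of shifts of
$\cA$. The sum is finite in each degree, so it is also a product of graded
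modules. Hence $\depth_\cA\cR=\depth\cA$, and the assertion follows from
\eqref{MV}.
\end{proof}

The next lemma uses only that $\cR$ is a Hopf algebra. Its argument is familiar
from the work of F\'elix, Halperin and Thomas on depth; cf.\ \cite{FHT}.

\begin{lemma}\label{depthBound}
Every non-zero graded $\cR$-module $X$ satisfies $\depth_\cR X\le\depth\cR$.
\end{lemma}

\begin{proof}
Suppose that $\Ext^i_\cR(k,X)=0$ for $i\le d$. Give $\cR\otimes_kX$ the diagonal
action. As a graded module it is the inverse limit of the modules
$X_j=(\cR/\cR^{\ge j})\otimes_kX$ along surjective maps. Each $X_j$ has a finite
filtration whose factors are shifts of $X$, so $\Ext^i_\cR(k,X_j)=0$ for
$i\le d$. The Milnor $\lim^1$ sequence, in each internal degree, gives
$\Ext^i_\cR(k,\cR\otimes_kX)=0$ for $i\le d$. Over a Hopf algebra the module
$\cR\otimes_kX$ is free, so it has a shift of $\cR$ as a direct summand. Thus
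$\depth\cR>d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introDepth}]
The maps $\pi_S$ and $\pi_T$ are large by \ref{homotopyLie}. As $\pi_S$ is not
bijective, $\cS\otimes_\cW k\cong\E_S(W)$ is non-zero in degree one. So the set
$\bS$ of \ref{words} is not empty, and likewise $\bT$ is not empty.

Set $e=\dim W$, and let $\omega$ span the socle $\cW^e$ of the exterior algebra
$\cW$. Since $\cR$ is a free $\cW$-module with one basis element of degree zero,
the elements of $\cR^e$ annihilated by $\cW^+$ are the multiples of $\omega$.
One has $b\omega\ne0$ for all $b\in\bS\cup\bT$. Thus, in internal degree $e$,
the spaces $\Hom_\cS(k,\cR)$ and $\Hom_\cT(k,\cR)$ are zero, while
$\Hom_\cW(k,\cR)$ is not. Now \eqref{MV} gives $\Ext^1_\cR(k,\cR)\ne0$, and
Lemma \ref{depthBound} gives $\depth_\cR\E_R(L)\le1$.

For the equality we may assume that $L$ is an $S$-module. We must show that no
non-zero element $z$ of $\E_R(L)\cong\cR\otimes_\cS\E_S(L)$ is annihilated by
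$\cR^+$. Write $z=\sum_ww\otimes m_w$ over the words that do not end in $\bS$,
and let $\ell$ be the largest length of a word with $m_w\ne0$. If $\ell>0$, the
words of length $\ell$ in this sum all start in the same one of the sets $\bS$
and $\bT$; choose a letter $b$ in the other set. If $\ell=0$, choose $b\in\bT$.
By \eqref{length}, one has $bw\in\cP_\ell$ for every word $w$ of length less
than $\ell$. Hence the part of $bz$ indexed by words of length $\ell+1$ is
$\sum bw\otimes m_w$, summed over the words $w$ of length $\ell$. This is not
zero, so $bz\ne0$.
\end{proof}

\end{document}
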